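# A multibaker map for non-laminar flow and viscous heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incompressible flow with viscous heating is derived from a deterministic, time-reversible, volume-preserving multibaker map in two and three dimensions. The Reynolds and Prandtl numbers are arbitrary, and the transport coefficients may depend on temperature. For all finite-energy data with temperature bounded away from zero, typical individual trajectories approach the set of weak solutions of the Navier–Stokes–Fourier equations on any finite time interval, whether or not singularities form. The limits obey the local energy balance and the local second law. When a smooth solution exists it is the only limit, and the entropy production takes its thermodynamic value. The number of internal modes per cell must be large compared with the square of the number of cells along an edge. This condition is also necessary for the mean heating rate to converge.

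## I. Introduction

Multibaker maps [1] allow one to follow explicitly how transport arises from reversible chaos. Mátyás, Tél and Vollmer [2] used such a map to describe shear flow, viscous heating and the entropy balance. Their flow is laminar, so convection and pressure play no role, and their Prandtl number is necessarily one. Velocity and temperature are passive fields carried by the map. The entropy balance is computed for a step that starts from uniform cells, and the macroscopic limit is a formal expansion.

Rigorous limits have since been obtained along several routes:

- The heat equation has been derived from a chain with deterministic chaotic forcing [3].
- Smooth incompressible flows have been derived from hard spheres [4] and from stochastic lattice gases [5].
- Global weak solutions of Leray's type have been derived from a stochastic lattice gas [6], from the Boltzmann equation [7], and from isothermal fluctuating hydrodynamics [8].

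In these limits there is no viscous heating. Kinetic scalings that retain it have been treated formally or for regular flows [9]. Ref. [10] constructs weak solutions with heating in the presence of spatially correlated thermal noise, but takes no microscopic limit. The restriction to regular flows is a real one, since finite-time singularities have recently been reported for smoothly forced flows in three dimensions [11].

Here we construct a multibaker map whose velocities and internal energies are phase-space variables, and we prove that its macroscopic limit is the full incompressible Navier–Stokes–Fourier system (Theorems 1 and 2). No averaging is performed during the evolution. To our knowledge, this is the first derivation from a reversible deterministic dynamics that includes viscous heating and remains valid past singularities. For constant viscosity the limits satisfy the local energy inequality of Caffarelli, Kohn and Nirenberg [12], which the derivations [6–8] do not provide. As in [2], the map is designed for the purpose. It is not a derivation from Newton's equations.

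Sect. II specifies the macroscopic equations. Sect. III defines the map, and Sect. IV establishes its entropy balance. The limit is proved in Sect. V and applied to particular flows in Sect. VI. Sect. VII discusses the scope of the result.

## II. Irreversible thermodynamics

### A. Transport equations

The fluid fills the unit torus $\Omega$ of dimension $d=2$ or $3$. Its density and specific heat are set to one, and it is driven by a smooth force $f(t,x)$. The viscosity $\nu(T)$ and the conductivity $\lambda(T)$ are $C^1$ functions on $[0,\infty)$ with bounded derivatives and values in $[c_0,1/c_0]$, where $c_0>0$.

With pressure $\pi$, strain rate $D=(\nabla v+\nabla v^{\mathsf T})/2$ and stress $S=2\nu(T)D$, the equations are

$$\partial_tv+\operatorname{div}(v\otimes v-S)+\nabla\pi=f,\qquad \operatorname{div}v=0,\tag{1}$$

$$\partial_tT+\operatorname{div}(vT-\lambda\nabla T)=S:D.\tag{2}$$

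For smooth fields, the energy density $e=|v|^2/2+T$ obeys

$$\partial_te+\operatorname{div}\big[v(e+\pi)-Sv-\lambda\nabla T\big]=f\cdot v.\tag{3}$$

### B. Entropy balance

The entropy density is $\ln T$, and for smooth fields

$$\partial_t\ln T+\operatorname{div}(v\ln T-\lambda\nabla\ln T)=\frac{S:D}{T}+\lambda|\nabla\ln T|^2 .\tag{4}$$

### C. Weak solutions

Fix $t_*<\infty$ and put $Q=(0,t_*)\times\Omega$. In $L^rL^s$ the first exponent refers to time. The initial data are a divergence-free $v_0\in L^2$ and a temperature $T_0\in L^1$ with $T_0\ge\theta>0$.

Following Feireisl, Málek and Bulíček [13], we call $(v,T)$ a *weak solution* if, for some $\pi\in L^{4/3}L^2$, the following hold.

(i) $v\in L^\infty L^2\cap L^2H^1$, $T\in L^\infty L^1\cap L^{3/2}(Q)$, $T\ge\theta$, $\nabla T\in L^1(Q)$ and $\nabla\ln T\in L^2(Q)$.

(ii) Eqs. (1) and (3) hold in the sense of distributions.

(iii) Eqs. (2) and (4) hold in the sense of distributions with "$\ge$" in place of "$=$".

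Test functions need not vanish at $t=0$, where the initial data are inserted. The set of weak solutions is denoted by $\mathcal W$.

## III. The multibaker map

### A. Cells and fields

Divide $\Omega$ into $N^d$ cells of side $a=1/N$. Lattice functions are identified with step functions. Write

$$u^{\pm j}(x)=u(x\pm ae_j),\qquad \nabla_ju=\frac{u^{+j}-u}{a},\qquad \nabla_j^-u=\frac{u-u^{-j}}{a},\qquad \langle u,w\rangle=a^d\sum_xu\cdot w .$$

Unlabelled norms are $L^2$ norms, and repeated indices are summed unless they label a particular move.

As on a staggered grid [14], $v_j(x)$ is the velocity through the face between $x$ and $x+ae_j$. It belongs to the space $\mathcal V=\{v:\nabla^-_jv_j=0\}$, whose orthogonal projection is $P$. The lattice strain rate is $D_{ij}=(\nabla_jv_i+\nabla_iv_j)/2$. Uniformly in $N$,

$$2\|D\|^2=\|\nabla v\|^2\quad(v\in\mathcal V),\qquad \|u\|_6\le C(\|u\|+\|\nabla u\|).\tag{5}$$

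The identity follows by summation by parts. The inequality is Sobolev's, applied to the multilinear interpolant of $u$.

Each cell also contains $n$ internal modes $z_x\in\mathbb R^n$. For a state $X=(v,z)$, temperature and total energy are defined by

$$T_x=\tfrac12|z_x|^2,\qquad H=\tfrac12\|v\|^2+\|T\|_1 .$$

Two kinds of coordinates will be rotated into each other.

*Strain coordinates.* For each $(x,i,j)$ there are a unit vector $w\in\mathcal V$ and a number $\mu_{ij}>0$, the latter independent of $x$, such that

$$D_{ij}(x)=\mu_{ij}\,\xi,\qquad \xi=a^{-d/2}\langle w,v\rangle,\qquad N/4\le\mu_{ij}\le2N.\tag{6}$$

The upper bound follows from $|v(x)|\le a^{-d/2}\|v\|$. For the lower bound, use a unit circulation around a plaquette that contains exactly one of the bonds entering $D_{ij}(x)$.

*Thermal coordinates.* For $\epsilon\in\{-1,1\}^n$ put $\zeta_x=\epsilon\cdot z_x/\sqrt n$. The average over $\epsilon$ is denoted by $E_\epsilon$ and gives

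$$E_\epsilon\zeta_x=0,\qquad E_\epsilon\zeta_x^2=2T_x/n,\qquad E_\epsilon\zeta_x^4\le12T_x^2/n^2.\tag{7}$$

The coordinates $\xi$ and $\zeta_x$ contribute $a^d\xi^2/2$ and $a^d\zeta_x^2/2$ to $H$.

### B. Elementary moves

Fix the angle $\alpha=(nN)^{-2}$ and the time step $\tau=(nN)^{-10}$. These powers are merely convenient. There is a finite list of moves $G_k$ with rates $r_k(X)$. Each move leaves the coordinates orthogonal to those mentioned unchanged. Moves of types (V), (H) and (A) come in $2^n$ copies, one for each $\epsilon$, which share the stated rate equally.

**(V) Viscous collision.** For each $(x,i,j)$, rotate $(\xi,\zeta_x)$ by the angle $\alpha$. The rate is

$$\frac{2\nu_{ij}\mu_{ij}^2}{1-\cos\alpha},\qquad \nu_{ij}=\nu(T_x+\xi^2/2).$$

**(H) Heat exchange.** For each ordered pair $(x,y)$ of neighbors, rotate $(\zeta_x,\zeta_y)$ by $\alpha$. The rate is

$$\frac{n\lambda_{xy}}{2a^2\sin^2\alpha},\qquad \lambda_{xy}=\lambda\Big(\frac{T_x+T_y}2\Big).$$

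**(A) Advection.** Let $u_{yx}$ be the positive part of the velocity from cell $y$ into its neighbor $x$. Inflow equals outflow in every cell, so

$$u_{yx}/a=\sum_{c\,\ni\,(y\to x)}w_c(v),\qquad w_c\ge0,\tag{8}$$

where $c$ runs over the simple directed lattice cycles.

To obtain the weights, go through the cycles in a fixed order and subtract the largest possible multiple of each. The remainder is a balanced nonnegative flow containing no cycle, and therefore vanishes. Averaging with the reversed decomposition of $-v$ ensures $w_{\bar c}(-v)=w_c(v)$, where $\bar c$ is the reversed cycle.

The move shifts the $\zeta_x$ by one place along $c$. Its rate is $nw_c(v)$ if $\|v\|\le N$, and zero otherwise.

**(E) Inviscid motion.** Evolve $v$ for a time $2\tau$ according to

$$\dot v=P(f-\nabla^-\!\cdot F),\qquad F_{ij}=\tfrac12v_j(v_i+v_i^{+j}),\qquad (\nabla^-\!\cdot F)_i=\nabla_j^-F_{ij}.\tag{9}$$

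The force is frozen at the beginning of the step. The rate is $1/(2\tau)$.

The rotations are of Kac's type [15]. The separation into inviscid and collisional parts follows the pattern of GENERIC [16].

### C. Action of the mapping

Attach a unit square with coordinates $(q,p)$ to each $X$. Cut it into vertical strips $I_k(X)\times(0,1)$ of widths $g_k=\tau r_k$, arranged in a fixed order.

The strip (E) has width $1/2$. The other rates sum to at most $Cn^5N^9$, so for large $N$ their widths sum to less than $1/2$. The remaining strip is assigned the identity move.

Each move $k$ has a partner $\bar k$. For (V) replace $\epsilon$ by $-\epsilon$, for (H) reverse the pair, and for (A) reverse the cycle. The move (E) and the identity are their own partners.

The multibaker map $\mathcal M$ acts on a point with $q\in I_k(X)$ as follows:

- $X$ is sent to $X'=G_kX$.
- $q$ is transformed by the increasing affine map of $I_k(X)$ onto $(0,1)$.
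- $p$ is transformed by the increasing affine map of $(0,1)$ onto $I_{\bar k}(-X')$.

Thus $q$ is stretched by a factor of at least two in every step. The map is autonomous when $f$ is independent of time.

**Proposition 1.** *Up to null sets, $\mathcal M$ is a volume-preserving bijection, and it is reversed by $R(X,q,p)=(-X,p,q)$. For $f=0$ it conserves energy and momentum.*

*Proof.* The moves (V), (H) and (A) are orthogonal with respect to $H$. They conserve momentum because the vector $w$ in (6) is orthogonal to constant fields.

For (E), incompressibility gives

$$v\cdot(\nabla^-\!\cdot F)=\tfrac12\nabla_j^-\big(v_j\,v\cdot v^{+j}\big).\tag{10}$$

Hence $\dot H=\langle f,v\rangle$, and momentum changes only through $f$.

The phase-space divergence of (9) is a translation-invariant linear function of $v$. It therefore equals its value at the spatial mean $\bar v$ of $v$. There the linearization of (9) is $-\bar v_j(\nabla_j+\nabla_j^-)/2$, which is skew-symmetric. So (E) preserves volume, as in Lee's theorem for truncated Euler flows [17].

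Each rate depends only on quantities that its own move preserves. The right side of (9) is even in $v$, and the other moves are linear. Consequently

$$g_k(G_kX)=g_k(X)=g_{\bar k}(-X),\qquad G_{\bar k}(-G_kX)=-X .$$

The first relation shows that $p$ is contracted by the factor by which $q$ is stretched. Together the relations give $\mathcal MR\mathcal M=R$, which proves invertibility and reversibility. ∎

### D. The dynamics of the velocity field

Only (E) changes $H$, and it changes $\sqrt{2H}$ by at most $2\tau\|f\|$ per step. Starting from bounded energy, every trajectory therefore satisfies, up to time $t_*$,

$$H\le C,\qquad |v(x)|^2+T_x+\xi^2\le CN^d .\tag{11}$$

In particular, the cutoff in (A) is inactive for large $N$. Here and below, constants may depend on the data and on test functions, but not on $N$ or $n$.

For an observable $\Phi(X)$, let $\delta_k\Phi=\Phi\circ G_k-\Phi$, and define

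$$\mathcal L\Phi=\sum_kr_k\,\delta_k\Phi,\qquad \Gamma\Phi=\sum_kr_k(\delta_k\Phi)^2,\qquad \eta=\frac{N^2}n,\qquad K=1+\|\nabla v\|^2.$$

The lattice stress has components $S_{ij}=2\nu_{ij}D_{ij}$ (no sum). The lattice pressure is the mean-zero function defined by

$$P\big[f+\nabla^-\!\cdot(S-F)\big]=f+\nabla^-\!\cdot(S-F)-\nabla\pi .$$

Plancherel's theorem, (5), and $\|F\|\le C\|v\|_4^2\le C\|v\|^{1/2}\|v\|_6^{3/2}$ give

$$\|\pi\|\le C(\|f\|+\|S\|+\|F\|)\le CK^{3/4}.\tag{12}$$

**Lemma 1.** *Let $\psi$ and $\varphi$ be smooth, and put $\Phi_1=\langle\psi,v\rangle$ and $\Phi_2=\langle\varphi,|v|^2/2\rangle$. Then $\mathcal L\Phi_b=J_b+O(\eta K)$ and $\Gamma\Phi_b=O(\eta K)$ for $b=1,2$, where*

$$J_1=\langle\nabla_j\psi_i,F_{ij}-S_{ij}\rangle+\langle\nabla^-_j\psi_j,\pi\rangle+\langle\psi,f\rangle,$$

$$J_2=\big\langle\nabla_j\varphi,\tfrac12v_j\,v\cdot v^{+j}-v_i^{+j}S_{ij}\big\rangle+\langle\nabla^-_j\varphi,\pi v_j^{-j}\rangle+\langle\varphi,f\cdot v-S:D\rangle .$$

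*Proof.* A viscous collision gives

$$\delta v=a^{d/2}w\,\delta\xi,\qquad \delta\xi=-(1-\cos\alpha)\xi-\zeta_x\sin\alpha .$$

By (6) and (7), $\langle\psi,\sum_{(V)}r_k\delta_kv\rangle=-\langle S,D(\psi)\rangle$ for every $\psi\in\mathcal V$. Thus $\sum_{(V)}r_k\delta_kv=P\nabla^-\!\cdot S$. The same formulas give

$$\sum_{(V)}r_k\|\delta_kv\|^2\le Ca^d\sum_{x,i,j}\big(\alpha^2D_{ij}^2+\eta T_x\big)\le C\eta K .$$

This bounds the contribution of (V) to $\Gamma\Phi_b$, and also the quadratic term in $\mathcal L\Phi_2$.

By (11), the vector field (9) and its derivative have norms $O(N^{5/2})$. Move (E) therefore contributes the derivative of $\Phi_b$ along (9) to $\mathcal L\Phi_b$, with error $O(\tau N^5)\le C\eta$. Its contribution to $\Gamma\Phi_b$ is of the same order as this error.

The remaining moves do not change $v$. Summation by parts and (10) yield $J_1$ and $J_2$. ∎

### E. The dynamics of the temperature field

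Let $r$ denote a rate as stated in Sect. III B, before it is shared among the copies. A viscous collision changes the temperature by

$$\delta T_x=\tfrac12\sin^2\alpha\,(\xi^2-\zeta_x^2)+\xi\zeta_x\sin\alpha\cos\alpha .$$

Therefore

$$r\,E_\epsilon\delta T_x=\nu_{ij}(1+\cos\alpha)\Big(D_{ij}^2-\frac{2\mu_{ij}^2T_x}{n}\Big).\tag{13}$$

The first term is the viscous heating. The second returns heat to the velocity field in the form of thermal fluctuations. By (7) and (11),

$$r\,E_\epsilon(\delta T_x)^2\le C\Big(\alpha^2\xi^2D_{ij}^2+\eta T_x^2+\frac{T_xD_{ij}^2}n\Big)\le C\eta(1+T_x)(D_{ij}^2+T_x).$$

For (H), the terms proportional to $\zeta_x\zeta_y$ cancel between the pairs $(x,y)$ and $(y,x)$. The two moves together contribute $\lambda_{xy}(T_y-T_x)/a^2$ to $\mathcal LT_x$. Each satisfies

$$r\,E_\epsilon(\delta T_x)^2\le C\eta\big[T_xT_y+\alpha^2(T_x+T_y)^2\big]\le C\eta(1+T_x)(T_x+T_y).$$

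Summing these estimates gives

$$a^d\sum_x\sum_{(V),(H)}r_k\frac{(\delta_kT_x)^2}{1+T_x}\le C\eta K.\tag{14}$$

Finally, if $y$ precedes $x$ on a cycle, move (A) produces

$$T_x'=(1-b_x)T_x+b_yT_y,\qquad b_x=\frac{\zeta_x^2}{2T_x}\in[0,1].\tag{15}$$

We set $b_x=1/n$ if $T_x=0$. Then $E_\epsilon b_x=1/n$ and $E_\epsilon b_x^2\le3/n^2$.

## IV. Entropies and their time evolution

### A. The Boltzmann entropy

The Gibbs entropy is constant by Proposition 1. The Boltzmann entropy is the logarithm of the volume of a macrostate.

Resolve velocities into congruent boxes in $\mathcal V$, and temperatures into intervals of length $\delta$. Let $T^\delta$ be $T$ rounded up to a positive multiple of $\delta$. For $n\ge2$, the corresponding shell in $\mathbb R^n$ has volume

$$c_n(T^\delta)^{n/2}\big[1-(1-\delta/T^\delta)^{n/2}\big],$$

and the bracket lies between $\delta/T^\delta$ and $1$. In units of $n/2$, the entropy of a cell is therefore

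$$s^\delta_x=\ln T_x^\delta,\tag{16}$$

up to an additive constant and an error $O(n^{-1}\ln(N/\delta))$. This resolution is used only to observe the system and does not enter the dynamics.

### B. Entropy balance

We treat temperature and entropy together. Call $\beta\in C^2[0,\infty)$ *admissible* if it is nondecreasing and concave, and if $\beta'(s)$ and $(1+s)\beta''(s)$ are bounded. Then

$$|\beta'(s)-\beta'(r)|\le C\frac{|s-r|}{1+r}.\tag{17}$$

For $s\ge r/2$ or $r\le1$ this follows from the bound on $\beta''$. Otherwise it follows from the bound on $\beta'$.

On the bond from $x$ to $x+ae_j$, write $\lambda_j$ for the conductivity and $T^{\uparrow j}$ for the temperature of the upstream cell. Define the production term

$$\sigma_\beta=\beta'(T)\,S:D-\sum_j\lambda_j\,\nabla_j\beta'(T)\,\nabla_jT .$$

With $\Psi'=\sqrt{-\beta''}$, the Cauchy–Schwarz inequality gives

$$\sigma_\beta\ge\beta'(T)\,S:D+\sum_j\lambda_j\big(\nabla_j\Psi(T)\big)^2\ge0.\tag{18}$$

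**Lemma 2.** *Let $\beta$ be admissible, let $\varphi\ge0$ be smooth, and put $\Phi_\beta=\langle\varphi,\beta(T)\rangle$. Then $\Gamma\Phi_\beta=O(\eta K)$ and $\mathcal L\Phi_\beta\ge J_\beta-C\eta K$, where*

$$J_\beta=\sum_j\big\langle\nabla_j\varphi,\;v_j\beta(T^{\uparrow j})-\lambda_j\beta'(T^{+j})\nabla_jT\big\rangle+\langle\varphi,\sigma_\beta\rangle .$$

*For $\beta(s)=s$ one has $\mathcal L\Phi_\beta=J_\beta+O(\eta K)$, for $\varphi$ of any sign.*

*Proof.* Consider first (V) and (H). By (17), replacing $\delta\beta(T_x)$ by $\beta'(T_x)\delta T_x$ costs at most $C(\delta T_x)^2/(1+T_x)$. By (14), the total error is $O(\eta K)$. Eq. (13) and summation by parts then give all terms of $J_\beta$ except the advective one, again with error $O(\eta K)$.

Each of these moves affects at most two temperatures, and $a^d(1+T_x)\le C$. So (14) also bounds their contribution to $\Gamma\Phi_\beta$.

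For (A), write (15) as $T_x'=\tilde T+h$, where

$$\tilde T=(1-b_y)T_x+b_yT_y,\qquad h=(b_y-b_x)T_x .$$

Concavity, used twice, gives

$$\beta(T_x')-\beta(T_x)\ge b_y\big[\beta(T_y)-\beta(T_x)\big]+\beta'(T_x')\,h .$$

Since $E_\epsilon h=0$, (17) implies

$$\big|E_\epsilon\beta'(T_x')h\big|\le C\,E_\epsilon\big[(b_xT_x+b_yT_y)(b_x+b_y)\big]\le C(T_x+T_y)/n^2 .$$

By (8), the contribution of (A) to $\mathcal L\beta(T_x)$ is thus at least

$$\sum_y\frac{u_{yx}}a\Big[\beta(T_y)-\beta(T_x)-\frac Cn(T_x+T_y)\Big].$$

Because inflow equals outflow, the first two terms sum to $-\sum_j\nabla_j^-\big(v_j\beta(T^{\uparrow j})\big)$. For linear $\beta$ this expression is exact.

The sum of the errors over all cells, weighted by $a^d\varphi$, is at most

$$\frac{CN}n\|v\|_6\|T\|_{6/5}\le\frac{CN^{3/2}}nK^{1/2}\le C\eta K.\tag{19}$$

Here we used $\|T\|_{6/5}\le\|T\|_1^{5/6}\|T\|_\infty^{1/6}\le CN^{1/2}$.

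Finally, a cycle move satisfies $|\delta\Phi_\beta|\le Ca^d\sum_{x\in c}b_xT_x$. Minkowski's inequality and $\|T\|_1\le C$ give

$$E_\epsilon(\delta\Phi_\beta)^2\le Cn^{-2}a^d\sum_{x\in c}T_x .$$

Multiplying by $nw_c$ and summing with (8) leads to (19) again. ∎

Four choices of $\beta$ will be needed:

$$s,\qquad (1+s)^{9/10},\qquad -(\theta-s)_+^3,\qquad \beta_{\ln}(s).\tag{20}$$

The last equals $\ln s$ for $s\ge\theta$ and is continued to smaller $s$ by its quadratic Taylor polynomial at $\theta$. All four are admissible.

## V. The macroscopic limit

### A. Definition of the limit

We let

$$N\to\infty,\qquad \eta=N^2/n\to0.\tag{21}$$

In three dimensions, thermal noise has strength $a^3/n$. Condition (21) is therefore the scaling used for the isothermal fluctuating equations in [8].

Let $X(t)$ be the state after $\lfloor t/\tau\rfloor$ steps, and let $(v_N,T_N)$ be its fields. They do not depend on $p$. Probabilities and expectations refer to Lebesgue measure for the initial value of $q$.

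**Theorem 1.** *Assume (21). Take any initial states with $v_N(0)\to v_0$ in $L^2$ and $T_N(0)\to T_0$ in $L^1$, where $T_0\ge\theta>0$. Then $\mathcal W$ is nonempty, and*

$$\inf_{(v,T)\in\mathcal W}\Big(\|v_N-v\|_{L^2(Q)}+\|T_N-T\|_{L^1(Q)}\Big)\longrightarrow0\qquad\text{in probability.}$$

*For $\delta\le\theta$ and every $(v,T)\in\mathcal W$, the Boltzmann entropy density satisfies*

$$\|s^\delta-\ln T\|_{L^1(Q)}\le\delta^{-1}\|T_N-T\|_{L^1(Q)}+t_*\delta/\theta.\tag{22}$$

No smallness, smoothness or local equilibrium is assumed initially. Every pair $(v_0,T_0)$ of Sect. II C can be approximated in this way: mollify, and take face averages of the velocity. By (22), the Boltzmann entropy approaches the thermodynamic entropy when $N\to\infty$ and then $\delta\to0$.

The proof occupies the rest of this section.

### B. Balance equations along a trajectory

Conditioned on the strips visited so far, the current value of $q$ is uniformly distributed. The successive states $X_m$ therefore form a Markov chain with transition probabilities $\tau r_k$. Thus

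$$M_m=\Phi(X_m)-\Phi(X_0)-\tau\sum_{m'<m}\mathcal L\Phi(X_{m'})$$

is a martingale with $EM_m^2\le\tau\sum_{m'<m}E\,\Gamma\Phi(X_{m'})$.

Take $\Phi_2$ with $\varphi=1$. By (5) and Lemma 1,

$$\mathcal L\Phi_2\le C-c_0\|\nabla v\|^2+C\eta K .$$

For small $\eta$ the last term can be absorbed, which yields

$$E\int_0^{t_*}K\,dt\le C.\tag{23}$$

Doob's inequality and Lemmas 1 and 2 now give, for each of our observables,

$$\Phi(X(t))=\Phi(X(0))+\int_0^tJ\,dt'+A(t)+\rho(t),\qquad E\sup_{t\le t_*}|\rho|\le C\sqrt\eta.\tag{24}$$

The function $A$ is nondecreasing, with $A(0)=0$. It vanishes identically except for $\Phi_\beta$ with nonlinear $\beta$. Replacing time sums by integrals costs $O(\tau N^2)$, because $|J|\le CN^2$; this error is included in $\rho$.

Consider the countable family of observables obtained from (20) and from trigonometric polynomials with rational coefficients, taken nonnegative where Lemma 2 requires it. Call a sequence of individual trajectories, with $N\to\infty$, *regular* if $\int K\,dt$ stays bounded and $\sup|\rho|\to0$ for every member of the family.

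We show that every regular sequence has a subsequence converging to an element of $\mathcal W$. This part adapts the compactness method of [13]. Discretizations whose limits obey the local energy inequality were studied in [18].

### C. Compactness

Let a regular sequence be given. By (5) and (11), $v_N$ is bounded in $L^\infty L^2\cap L^2L^6$, and hence in $L^{10/3}(Q)$. By (12), $F$, $S$ and $\pi$ are bounded in $L^{4/3}L^2$.

Eqs. (18) and (24), with $\varphi=1$, bound $\nabla\Psi(T_N)$ in $L^2(Q)$ for each $\beta$ in (20). As in [19], the choice $\beta=(1+s)^{9/10}$ shows that

$$U=(1+T_N)^{9/20}$$

has a gradient bounded in $L^2(Q)$. Since $U$ is bounded in $L^\infty L^2$, it is bounded in $L^{10/3}(Q)$. We have

$$1+T_N=U^{20/9},\qquad |\nabla_jT_N|\le C(U+U^{+j})^{11/9}|\nabla_jU| .$$

Hölder's inequality therefore gives

$$\|T_N\|_{L^{3/2}(Q)}+\|\nabla T_N\|_{L^{15/13}(Q)}\le C.\tag{25}$$

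In particular, products of $v_N$ and $T_N$ are bounded in $L^{30/29}(Q)$.

It follows that $J_1$, and $J_\beta$ for $\beta(s)=s$, are bounded in $L^1(0,t_*)$. By (24), each spatial Fourier coefficient of $v_N$ or $T_N$ differs by a uniformly vanishing error from a function with bounded size and variation. Helly's theorem gives a subsequence on which all these coefficients converge in $L^2(0,t_*)$.

The gradient bounds show that a spatial translation by $h$ changes $v_N$ in $L^2(Q)$, and $T_N$ in $L^1(Q)$, by at most $C(|h|+a)$. Both fields are therefore approximated by their Fejér means, uniformly for large $N$. Hence $v_N\to v$ in $L^2(Q)$ and $T_N\to T$ in $L^1(Q)$.

Interpolation and a further extraction give

$$v_N\to v\ \text{ in }L^4L^2\text{ and in }L^r(Q),\ r<10/3,\qquad T_N\to T\ \text{ in }L^r(Q),\ r<3/2,$$

$$\nabla v_N\rightharpoonup\nabla v\ \text{ in }L^2,\qquad \nabla T_N\rightharpoonup\nabla T\ \text{ in }L^{15/13},\qquad \pi_N\rightharpoonup\pi\ \text{ in }L^{4/3}L^2 .$$

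Shifted and upstream fields have the same strong limits, and $\operatorname{div}v=0$.

By (6), $\|\xi\|_{L^2(Q)}\le Ca$. The bounded coefficients $\nu_{ij}$ and $\lambda_j$ thus converge in measure to $\nu(T)$ and $\lambda(T)$. In particular, $S_N\rightharpoonup2\nu(T)D$ in $L^2(Q)$.

### D. The transport equations

Let $\chi$ be Lipschitz with compact support in $[0,t_*)$. Eq. (24) implies

$$-\int\chi'\Phi\,dt-\chi(0)\Phi(X(0))=\int\chi J\,dt+\int\chi\,dA+o(1).\tag{26}$$

Every flux in $J_1$, $J_2$ and $J_\beta$ passes to the limit:

- The convective fluxes converge strongly in $L^1(Q)$.
- The terms $Sv$ and $\pi v$ are products of weakly and strongly convergent factors in dual spaces.
- The heat flux is the product of $\nabla T_N$ and a bounded factor that converges in measure.

The observable $\Phi_1$ gives (1). Adding $\Phi_2$ and $\Phi_\beta$ with $\beta(s)=s$ cancels the term $S:D$ before the limit is taken, and gives (3).

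### E. The entropy balance

Take $\beta=-(\theta-s)_+^3$ and $\varphi=1$. Then $J_\beta\ge0$ and $\Phi_\beta(X(0))\to0$. Eq. (24) gives $\int_Q\beta(T)\ge0$, which means $T\ge\theta$.

Now let $\chi,\varphi\ge0$, so that $\int\chi\,dA\ge0$. We use the following fact. If bounded weights $w_N\ge0$ converge in measure to $w$, and $u_N\rightharpoonup u$ in $L^2$, then $\sqrt{w_N}\,u_N\rightharpoonup\sqrt w\,u$. Hence $\liminf\int w_Nu_N^2\ge\int wu^2$.

Applied to the strain rate and to $\nabla\Psi(T_N)$ in (18), this gives

$$\liminf\int_Q\chi\varphi\,\sigma_\beta\ \ge\ \int_Q\chi\varphi\Big[\beta'(T)\,S:D+\lambda|\nabla\Psi(T)|^2\Big].\tag{27}$$

For $\beta(s)=s$ we obtain inequality (2). For $\beta=\beta_{\ln}$ we have $\Psi(T)=\ln T+\text{const}$, and we obtain $\nabla\ln T\in L^2(Q)$ and inequality (4).

General test functions are approximated, together with their first derivatives, by sums of products $\chi\varphi$. To do so, interpolate linearly in time and approximate by trigonometric polynomials in space. Nonnegativity can be preserved in both steps. Hence $(v,T)\in\mathcal W$.

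### F. Completion of the proof

Suppose that along a subsequence the distance in Theorem 1 exceeds some $\gamma>0$ on sets of $q$ of measure at least $\gamma$. The distance to the empty set is taken to be infinite.

By (23), $\int K\,dt$ is bounded by a constant outside a set of measure $\gamma/3$. By (24), we can choose $j(N)\to\infty$ so slowly that the first $j(N)$ remainders of our family are at most $1/j(N)$, outside another set of measure $\gamma/3$.

Choosing one of the remaining values of $q$ for each $N$ produces a regular sequence that stays away from $\mathcal W$. This contradicts Sects. V C–E.

Finally,

$$\ln\max(T_N,\delta)\le s^\delta\le\ln(T_N+\delta).$$

Both bounds are $\delta^{-1}$-Lipschitz functions of $T_N$. When evaluated at $T\ge\theta$, both lie within $\delta/\theta$ of $\ln T$. This proves (22) and completes the proof of Theorem 1. ∎

## VI. Different macroscopic flows

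### A. Smooth flows

**Theorem 2.** *In the setting of Theorem 1, suppose that (1) and (2) have a classical solution $(V,\Theta)\in C^2(\overline Q)$, with $\Theta>0$, for the given data. Then $\mathcal W=\{(V,\Theta)\}$, and $(v_N,T_N)\to(V,\Theta)$ in probability. The lattice heating $S:D$ and entropy production $\sigma_{\beta_{\ln}}$, tested against any smooth $\chi\varphi\ge0$ as in (26), converge in probability to the right sides of (2) and (4).*

*Proof.* We use the relative energy method [20]. Let $(v,T)\in\mathcal W$, and mark the quantities of the classical solution by a bar. Put

$$\ell=\ln(T/\Theta),\qquad h(\ell)=e^\ell-1-\ell,\qquad \mathcal E=\int_\Omega\Big[\tfrac12|v-V|^2+\Theta h(\ell)\Big].$$

Expanding,

$$\mathcal E=\int_\Omega\Big[e-v\cdot V-\Theta\ln T+\tfrac12|V|^2+\Theta\ln\Theta-\Theta\Big].$$

Test (3) with $1$, (1) with $V$, and inequality (4) with $\Theta$. Inserting the equations for $V$ and $\Theta$ gives $\mathcal E(t)\le\int_0^t\int_\Omega(Y_1+Y_2+Y_3)$ for almost every $t$, where

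$$Y_1=-(v-V)\otimes(v-V):\nabla V-\ell\,(v-V)\cdot\nabla\Theta,$$

$$Y_2=2(\nu+\bar\nu)D:\bar D-2\nu e^{-\ell}|D|^2-2\bar\nu(1+\ell)|\bar D|^2,$$

$$Y_3=-\lambda\Theta|\nabla\ell|^2-(\lambda-\bar\lambda)\nabla\Theta\cdot\nabla\ell .$$

Maximizing over $D$ and $\nabla\ell$ yields

$$Y_2\le2|\bar D|^2\Big[\bar\nu\,h(\ell)+e^\ell\frac{(\nu-\bar\nu)^2}{4\nu}\Big],\qquad Y_3\le\frac{(\lambda-\bar\lambda)^2|\nabla\Theta|^2}{4\lambda\Theta}.$$

The coefficient differences are at most $C\min(1,|e^\ell-1|)$. Since $T\ge\theta$, the function $\ell$ is bounded below, and so

$$\ell^2+(1+e^\ell)\min\big(1,|e^\ell-1|^2\big)\le Ch(\ell).$$

Thus $\mathcal E(t)\le C\int_0^t\mathcal E$, and Gronwall's inequality gives $\mathcal E=0$.

For the production terms, add the given $\varphi$ to the countable family and take a regular sequence. The limit satisfies (2) and (4) with equality. Eq. (26), with $\int\chi\,dA\ge0$, therefore bounds the upper limit of $\int\chi\varphi\,\sigma_\beta$ by its thermodynamic value. Eq. (27) gives the matching lower bound. The selection argument of Sect. V F turns this into convergence in probability. ∎

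For a laminar flow $V=W(t,x_1)e_2$, $\Theta=\Theta(t,x_1)$, driven by $f=f_2(t,x_1)e_2$, constant coefficients give

$$\partial_tW=\nu\,\partial_1^2W+f_2,\qquad \partial_t\Theta=\lambda\,\partial_1^2\Theta+\nu(\partial_1W)^2 .$$

These equations have global smooth solutions for smooth data, so Theorem 2 applies on every finite time interval. If the force acts in two layers, the fluid between them obeys the bulk equations and entropy balance of [2]. Here, however, $\nu$ and $\lambda$ are independent, and the microscopic motion is not constrained to be laminar.

### B. Flows with singularities

Theorem 1 needs no smooth solution. For $(v,T)\in\mathcal W$, inequality (2) says that

$$\mathcal D=\partial_tT+\operatorname{div}(vT-\lambda\nabla T)-S:D$$

is a nonnegative measure. Subtracting this identity from (3) gives

$$\partial_t\tfrac12|v|^2+\operatorname{div}\Big[v\big(\tfrac12|v|^2+\pi\big)-Sv\Big]=f\cdot v-S:D-\mathcal D.\tag{28}$$

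For constant $\nu$, incompressibility implies

$$\operatorname{div}(Sv)-S:D=\nu\Delta\tfrac12|v|^2-\nu|\nabla v|^2 .$$

Eq. (28) is then the local energy inequality of [12], and $\mathcal D$ is the dissipation defect of Duchon and Robert [21].

Thus every limit velocity is a *suitable* weak solution. Any kinetic energy lost at a singularity reappears as heat at the same place and time. We do not claim that $\mathcal D$ is ever nonzero, or that $\mathcal W$ always consists of a single solution.

### C. The fluid at rest

The simplest flow shows why (21) is needed.

**Proposition 2.** *Let $f=0$, $v_N(0)=0$ and $T_N(0)=1$. For large $N$ and every $n$, the mean heating $I=E\int_0^{t_*}\langle S,D\rangle\,dt$ satisfies*

$$c\,\frac{\eta}{1+\eta}\le I\le C\eta .$$

*It therefore tends to its macroscopic value, zero, if and only if $N^2/n\to0$.*

*Proof.* Put $y_m=E\|v(m\tau)\|^2/2$ and $I_m=E\int_0^{m\tau}\langle S,D\rangle\,dt$. Energy conservation gives $E\|T(m\tau)\|_1=1-y_m$. Only (V) changes the kinetic energy. Eqs. (6) and (13) therefore give

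$$c\eta\tau\sum_{m'<m}(1-y_{m'})\le y_m+\tfrac12(1+\cos\alpha)I_m\le C\eta\,m\tau .$$

The right inequality yields the upper bound.

The mean velocity stays zero. The Poincaré inequality and (5) thus give $\tau\sum_my_m\le CI$, where the sum covers the complete steps in $[0,t_*]$. Multiply the left inequality by $\tau$ and sum over these steps. The result is $c\eta(1-CI)\le CI$, which is the lower bound. ∎

## VII. Discussion

The multibaker description of viscous heating extends from laminar shear to general incompressible flow, and its macroscopic limit can be proved. The main features are these.

(a) Velocity and temperature belong to the phase space of one reversible, volume-preserving map. The macroscopic laws hold for typical individual trajectories.

(b) Heating is a transfer of energy from strain modes to internal modes, Eq. (13). It requires no repeated smoothing of the fields.

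(c) The entropy in the macroscopic balance is the Boltzmann entropy of the cells. Its production equals the thermodynamic expression for smooth flows, and is at least that large for all limiting flows.

(d) The limit survives singularities. The local energy inequality, which is imposed as a selection rule in the theory of the Navier–Stokes equations, is here a consequence of the dynamics.

(e) The condition $n\gg N^2$ says that thermal velocity gradients on the scale of a cell are negligible. It cannot be weakened if the mean heating rate is to converge. The fields themselves might still converge for smaller cells.

The construction also has limitations. Incompressibility and the lattice Euler motion are built into the map, and both the pressure projection and the advective cycles are nonlocal. The transport coefficients enter through the strip widths. Finally, the domain is periodic and the time interval is finite. The rigid walls, thermostats and steady states considered in [2] are not covered by the present theorems.
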